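\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hm}{\mathcal H^m}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\restr}{\mathbin{\llcorner}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of the projection theorem for measures]{A short proof of the Besicovitch--Federer projection theorem for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tasso's projection theorem. It states that a finite Borel measure on $\R^n$, whose slices are atomic along a positive-measure family of projections onto $m$-planes, is concentrated on a purely $m$-unrectifiable set exactly when almost every projection in the family has a singular image measure and is injective on a set of full measure.

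The main observation is that the suitably normalized measure of a cone is subadditive under coverings by balls in the space of linear maps. The proof needs no radial disintegration, weak limits or measurable selection. It uses only textbook measure theory, and it yields the classical Besicovitch--Federer theorem as a special case. The same argument covers transversal families of maps on separable locally compact metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Rectifiable and purely unrectifiable sets behave in opposite ways under orthogonal projections. A Borel set $E\subset\R^n$ with $\Hm(E)<\infty$ is purely $m$-unrectifiable precisely when almost all of its projections onto $m$-planes are $\Hm$-null. This is due to Besicovitch \cite{bes} in the plane and to Federer \cite{fed47} in general. White \cite{whi} showed how to deduce the general case from the planar one, and Hovila, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Ledrappier \cite{hov} treated transversal families of maps.

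Tasso recently replaced the finiteness of $\Hm(E)$ by a condition on slices, first for sets whose typical slices are finite \cite{tas1}, and then for measures whose typical slices are atomic \cite{tas2}. The purpose of this paper is to give a short and self-contained proof of the second result.

Let $1\le m\le n$, and let $\gamma_{n,m}$ be the invariant probability measure on the Grassmannian $\Gr(n,m)$. For $V\in\Gr(n,m)$ we write $\pi_V$ for the orthogonal projection onto $V$. A finite Borel measure $\mu$ on $\R^n$ disintegrates as
\[
\mu=\mu_{V,y}\otimes\pi_V\mu,
\]
where $\pi_V\mu$ is the image measure and $\mu_{V,y}$ is a probability measure on $\pi_V^{-1}(y)$. The absolutely continuous part of $\pi_V\mu$ with respect to $\Hm\restr V$ is denoted by $(\pi_V\mu)^a$.

\subsection{Main result}
We call a set \emph{purely $m$-unrectifiable} if it meets each Lipschitz image of a bounded subset of $\R^m$ in an $\Hm$-null set.

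\begin{theorem}[{Tasso \cite[Theorem 1.1]{tas2}}]\label{t:main}
Let $\mu$ be a finite Borel measure on $\R^n$, and let $\Sigma\subset\Gr(n,m)$ be a Borel set of positive $\gamma_{n,m}$-measure. Suppose that, for $\gamma_{n,m}$-a.e.\ $V\in\Sigma$,
\begin{equation}\label{e:atomic}
\mu_{V,y}\text{ is purely atomic for $\Hm$-a.e.\ }y\in V.
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] The measure $\mu$ is concentrated on a purely $m$-unrectifiable set.
\item[(ii)] For $\gamma_{n,m}$-a.e.\ $V\in\Sigma$, we have $\pi_V\mu\perp\Hm$, and $\pi_V$ is injective on a set of full $\mu$-measure.
\end{enumerate}
\end{theorem}

The measures $\mu_{V,y}$ are determined only for $\pi_V\mu$-a.e.\ $y$, and we use \eqref{e:atomic} only for $(\pi_V\mu)^a$-a.e.\ $y$.

The classical theorem is the case $\mu=\Hm\restr E$. Indeed, almost every fibre of $\pi_V$ then meets $E$ in a finite set \cite[2.10.11]{fed}, so \eqref{e:atomic} holds. If $\pi_V\mu$ is concentrated on a null set $N$, then $\pi_V(E)$ lies in the null set $N\cup\pi_V(E\setminus\pi_V^{-1}(N))$.

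\subsection{Injectivity of projections and atoms of slices}
The implication (i)$\Rightarrow$(ii) comes from two statements that do not involve \eqref{e:atomic}. They correspond to Theorems 1.2 and 4.7 of \cite{tas2}. The first was proved earlier for measures concentrated on an $\Hm$-null set by Bara\'nski, Gutman and \'Spiewak \cite{bgs}.

\begin{theorem}\label{t:inj}
Let $\mu$ be a finite Borel measure on $\R^n$. For $\gamma_{n,m}$-a.e.\ $V$ such that $\pi_V\mu\perp\Hm$, the map $\pi_V$ is injective on a Borel set of full $\mu$-measure.
\end{theorem}

\begin{theorem}\label{t:atoms}
Let $\mu$ be a finite Borel measure on $\R^n$ concentrated on a purely $m$-unrectifiable set. For $\gamma_{n,m}$-a.e.\ $V$, the measure $\mu_{V,y}$ has no atoms for $(\pi_V\mu)^a$-a.e.\ $y$.
\end{theorem}

\subsection{Comparison with the existing approach}
The only earlier proof of Theorem~\ref{t:main} that we know is the one in \cite{tas2}. We keep its overall plan, which replaces Besicovitch's three alternatives by the vanishing of a single conical density and then derives rectifiability from that. Both steps are carried out differently.

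For the first step, \cite{tas2} constructs curvilinear radial projections, disintegrates $\mu$ along them around each point, compares the resulting measures with weak limits of $\mu$ on thin cylinders, and splits $\mu$ into three parts that are estimated separately (Propositions 2.5, 3.1, 3.3, 4.1 and Lemma 4.4 there). We replace all of this by a volume comparison, Lemma~\ref{l:sub}, and one application of the $5r$-covering lemma, Proposition~\ref{p:vanish}. The covering argument needs only a \emph{lower} limit of conical densities as input. Fatou's lemma supplies this, so no limit has to be shown to exist.

For the second step, \cite{tas2} extracts a continuous graph of atoms by measurable selection and Lusin's theorem, and estimates its measure using the theorems of Egorov, Besicovitch and Vitali (Lemma 4.6 and Theorem 4.7 there). Here Lemma~\ref{l:cyl} gives a Lipschitz bound directly, with no selection or covering. Injectivity, which in \cite{tas2} also rests on the radial disintegration, becomes an independent first-moment estimate.

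Several ingredients are borrowed. The treatment of the complement of a compact set in Proposition~\ref{p:vanish} comes from the density theorem of Mickle and Rad\'o \cite{mr}, \cite[2.9.17]{fed}. Covering a piece of a cylinder by two cones is the device of \cite[3.3.6]{fed}. The weight $|x'-x|^m$ in Section~\ref{s:inj}, and the idea that infinite density cannot concentrate at two points of one fibre, are from \cite{tas2}. The averaging in that section is the usual one in projection theory, as in \cite[Theorem 9.7]{mat}. Lemma~\ref{l:converse} is a variant of \cite[3.2.27]{fed}. All of these arguments are given in full below.

\subsection{Transversal families of maps}
Tasso also proves Theorem~\ref{t:main} for transversal families of Lipschitz maps on separable locally compact metric spaces \cite[Theorem 4.9]{tas2}. Our proof uses linearity only in \eqref{e:gauss}, Lemma~\ref{l:sub} and Lemma~\ref{l:converse}. We prove substitutes for these three facts and so obtain the general statement as well (Theorem~\ref{t:metric}).

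\subsection{Idea of the proof}
We work with linear maps $L\colon\R^n\to\R^m$ and fix a point $x$. Another point $x'$ lies in the cone of aperture $s$ around $x+\ker L$ exactly when some map within distance $s$ of $L$ identifies $x$ and $x'$. Cones therefore correspond to balls in the space of maps, and a covering of a ball gives an upper bound for the measure of a cone.

Suppose that the cylinders of radius $r$ around $x+\ker L$ have measure $O(r^m)$. Cut them into dyadic annuli centred at $x$. The conical densities of the pieces are bounded, and their lower limits are summable, hence small on small annuli. At a density point of the set of such $L$, a covering turns these small lower limits into a bound that is uniform over all small annuli and all small apertures.

Now let $E$ be a small set on which this uniform bound is at most $\eps$. If the part of $E$ in a cylinder of radius $r$ is much longer than $r$, then two thin cones cover it, and its measure is $O(\eps r^m)$. So $E$ is locally a Lipschitz graph over the points where its projected density is much larger than $\eps$. For a purely unrectifiable measure such points are negligible. Thus the atoms of the unnormalized slices have mass $O(\eps)$, and $\eps$ is arbitrary.

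\subsection{Organization of the paper}
Section~\ref{s:prelim} sets up the notation and proves the covering inequality for cones. Theorem~\ref{t:inj} is proved in Section~\ref{s:inj}, and Theorems~\ref{t:atoms} and~\ref{t:main} in Section~\ref{s:main}. Appendix~\ref{a:trans} treats transversal families and is not needed for Theorem~\ref{t:main}.

\section{Notation and Preliminaries}\label{s:prelim}

Throughout, $\mu$ is a finite Borel measure on $\R^n$. We put $l:=mn$ and identify the space of $m\times n$ matrices with the Euclidean space $\R^l$. Open balls are written $B_r(y)$ in $\R^m$ and $\B_s(L)$ in $\R^l$, and $\alpha_m:=\Leb^m(B_1(0))$.

\subsection{Classical tools}
Besides the existence of disintegrations \cite[Theorem 5.3.1]{ags} and the Lebesgue density theorem, we use three standard facts.

\smallskip
\emph{Differentiation} \cite[Theorems 7.14 and 7.15]{rud}. Let $\nu=f\Leb^m+\nu^s$ be the Lebesgue decomposition of a finite Borel measure on $\R^m$. As $r\to0$, the ratio $r^{-m}\nu(B_r(y))$ tends to $\alpha_mf(y)$ for $\Leb^m$-a.e.\ $y$, and to $\infty$ for $\nu^s$-a.e.\ $y$.

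\smallskip
\emph{The $5r$-covering lemma} \cite[Theorem 1.2]{hei}. A family of balls in $\R^l$ with bounded radii has a countable disjoint subfamily whose five-fold enlargements cover the union of the family.

\smallskip
\emph{The area formula} \cite[3.2.3]{fed}, in the following form. If $g\colon\R^m\to\R^p$ is Lipschitz, $p\ge m$, and $A\subset\R^m$ is Borel, then $\Hm(g(A))=0$ if and only if $Dg$ has rank less than $m$ almost everywhere in $A$.

\subsection{Planes and matrices}\label{ss:matrices}
Let $\gamma$ be the standard Gaussian measure on $\R^l$. It has the same null sets as $\Leb^l$. For $z\in\R^n\setminus\{0\}$ the vector $Lz$ is Gaussian with covariance $|z|^2\mathrm{Id}$, so its density is at most $(2|z|)^{-m}$. Hence
\begin{equation}\label{e:gauss}
\gamma(\{L:|Lz|<r\})\le (r/|z|)^m .
\end{equation}

Almost every $L$ has rank $m$. Such an $L$ is the composition of $\pi_{V(L)}$, where $V(L):=(\ker L)^\perp$, with a linear isomorphism $V(L)\to\R^m$. The properties in Theorems~\ref{t:main}--\ref{t:atoms} therefore hold for $L$ if and only if they hold for $\pi_{V(L)}$. By rotation invariance, the continuous map $L\mapsto V(L)$ sends $\gamma$ to $\gamma_{n,m}$. A set of matrices of full measure contains a $\sigma$-compact set of full measure, whose image is a Borel set of planes of full measure. So we may work with matrices from now on.

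\subsection{Cylinders and cones}
For $x\in\R^n$, $L\in\R^l$, $r,s>0$ and $k\in\mathbb N$, define
\begin{align*}
C(x,L,r)&:=\{x':|Lx'-Lx|<r\},\\
X(x,L,s)&:=\{x':|Lx'-Lx|<s|x'-x|\},\\
A_k(x)&:=\{x':2^{-k-1}<|x'-x|\le2^{-k}\}.
\end{align*}
The corresponding density ratios are
\[
\Theta_r(x,L):=\frac{\mu(C(x,L,r))}{r^m}=\frac{(L\mu)(B_r(Lx))}{r^m},
\qquad
u_k(x,L,s):=\frac{\mu(X(x,L,s)\cap A_k(x))}{(2^{-k}s)^m},
\]
and we set
\[
\Theta^*(x,L):=\sup_{r>0}\Theta_r(x,L),\qquad
u^*(x,L):=\inf_{j\in\mathbb N}\ \sup_{k\ge j,\ 0<s<2^{-j}}u_k(x,L,s).
\]
By Fubini's theorem, $\Theta_r$ and $u_k$ are Borel functions of $(x,L)$. They are left-continuous in $r$ and $s$, so suprema and infima over open intervals can be taken over the rationals. Thus $\Theta^*$, $u^*$ and the lower limits used below are Borel functions too.

The following inequality is the basis of the proof.

\begin{lemma}[Subadditivity]\label{l:sub}
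If countably many balls $\B_{s_i}(L_i)$ cover $\B_{2s}(L)$, then for all $x$ and $k$
\[
s^l\,u_k(x,L,s)\le\sum_i s_i^l\,u_k(x,L_i,s_i).
\]
\end{lemma}

\begin{proof}
Fix $x'\ne x$. The matrices that annihilate $x'-x$ form a subspace $H\subset\R^l$ of dimension $l-m$. The distance of a matrix $P$ from $H$ is $|Px'-Px|/|x'-x|$, as one sees in an orthonormal basis of $\R^n$ whose first vector is parallel to $x'-x$. Hence $x'\in X(x,P,t)$ if and only if $\B_t(P)$ meets $H$.

If $x'\in X(x,L,s)$, then $\B_{2s}(L)$ contains a ball of $H$ of radius $s$. This ball is covered by the sets $H\cap\B_{s_i}(L_i)$. Each of them is a ball of $H$ of radius at most $s_i$ if $x'\in X(x,L_i,s_i)$, and is empty otherwise. Comparing volumes in $H$ gives
\[
s^{l-m}\,\mathbf 1_{X(x,L,s)}(x')\le\sum_i s_i^{l-m}\,\mathbf 1_{X(x,L_i,s_i)}(x').
\]
Integrate over $x'\in A_k(x)$ with respect to $\mu$ and multiply by $2^{km}$.
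\end{proof}

\section{Almost Sure Injectivity of Singular Projections}\label{s:inj}

We show that, on a typical fibre of infinite density, the normalized mass of thin cylinders concentrates at a single point.

\begin{proof}[Proof of Theorem~\ref{t:inj}]
Let $S$ be the Borel set of pairs $(x,L)$ such that $\Theta_r(x,L)\to\infty$ as $r\to0$, and put
\[
W_r(x,L):=r^{-m}\int_{C(x,L,r)}|x'-x|^m\,d\mu(x').
\]
By \eqref{e:gauss} and Fubini's theorem, $\int W_r\,d(\mu\otimes\gamma)\le\mu(\R^n)^2$. Hence, for all $\eps,N>0$,
\[
(\mu\otimes\gamma)(S\cap\{W_r>\eps\Theta_r\})\le\frac{\mu(\R^n)^2}{\eps N}+(\mu\otimes\gamma)(S\cap\{\Theta_r<N\}).
\]
Letting $r\to0$ and then $N\to\infty$, we see that $W_r/\Theta_r\to0$ in measure on $S$. Choose $r_i\to0$ and a Borel set $S'\subset S$, with $(\mu\otimes\gamma)(S\setminus S')=0$, such that $W_{r_i}/\Theta_{r_i}\to0$ at every point of $S'$.

Each $L$ is injective on the section $S'_L:=\{x:(x,L)\in S'\}$. Indeed, two points $x_1,x_2\in S'_L$ with $Lx_1=Lx_2$ define the same cylinders. Averaging the inequality $|x_1-x_2|^m\le2^m(|x'-x_1|^m+|x'-x_2|^m)$ over these cylinders with respect to $\mu$ gives
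\[
|x_1-x_2|^m\le2^m\left(\frac{W_{r_i}(x_1,L)}{\Theta_{r_i}(x_1,L)}+\frac{W_{r_i}(x_2,L)}{\Theta_{r_i}(x_2,L)}\right)\longrightarrow0 .
\]

For almost every $L$ we have $\mu(S_L\setminus S'_L)=0$. If in addition $L\mu\perp\Leb^m$, then $S_L$ has full $\mu$-measure by differentiation, and hence so does $S'_L$.
\end{proof}

\section{The Projection Theorem for Measures}\label{s:main}

We first show that a bound on cylinders forces the conical density to vanish. Here $\mu$ is an arbitrary finite Borel measure.

\begin{proposition}\label{p:vanish}
Let $x\in\R^n$. Then $u^*(x,L)=0$ for almost every $L$ with $\Theta^*(x,L)<\infty$.
\end{proposition}

\begin{proof}
We drop $x$ from the notation. For each $r>0$, the sets $X(L,2^kr)\cap A_k$ are disjoint subsets of $C(L,r)$. Hence $\sum_ku_k(L,2^kr)\le\Theta^*(L)$. Since $r$ is arbitrary, this and Fatou's lemma give
\begin{equation}\label{e:fatou}
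\sup_{k,s}u_k(L,s)\le\Theta^*(L),\qquad\sum_k\liminf_{s\to0}u_k(L,s)\le\Theta^*(L).
\end{equation}
Fix $\eps>0$. By the second inequality, $\{\Theta^*<\infty\}$ is the union of the Borel sets
\[
G_N:=\Big\{L:\ \Theta^*(L)\le N,\ \ \liminf_{s\to0}u_k(L,s)<\eps\ \text{ for all }k\ge N\Big\},\qquad N\in\mathbb N .
\]
By inner regularity and the Lebesgue density theorem, it is enough to prove that $u^*(L)\le24^l\eps$ whenever $L\in K$ is a density point of a compact set $K\subset G_N$.

Fix $k\ge N$ and $s>0$. To each $P\in\B_{2s}(L)$ we attach a nearest point $P'\in K$ and a radius $t\in(0,2s)$, as follows.
\begin{itemize}
\item If $P\in K$, then $P'=P$, and we choose $t$ with $u_k(P',6t)<\eps$.
\item If $P\notin K$, we take $t:=|P-P'|$. Then $\B_t(P)$ is disjoint from $K$, and $u_k(P',6t)\le N$ by \eqref{e:fatou}.
\end{itemize}
In both cases $\B_t(P)\subset\B_{4s}(L)$ and $\B_{5t}(P)\subset\B_{6t}(P')$. The $5r$-covering lemma selects disjoint balls $\B_{t_i}(P_i)$ such that the balls $\B_{6t_i}(P_i')$ cover $\B_{2s}(L)$. By Lemma~\ref{l:sub} and disjointness,
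\[
u_k(L,s)\le\frac{6^l}{s^l}\Big(\eps\sum_{P_i\in K}t_i^l+N\sum_{P_i\notin K}t_i^l\Big)
\le24^l\left(\eps+N\,\frac{\Leb^l(\B_{4s}(L)\setminus K)}{\Leb^l(\B_{4s}(L))}\right).
\]
The right-hand side does not depend on $k$, and it tends to $24^l\eps$ as $s\to0$.
\end{proof}

Given $L$, $\eps>0$ and $j\in\mathbb N$, we call a Borel set $E\subset\R^n$ \emph{$(\eps,j)$-thin} if $\diam E\le2^{-j-1}$ and
\[
u_k(x,L,s)\le\eps\qquad\text{for all }x\in E,\ k\ge j,\ 0<s<2^{-j}.
\]
If such a set has much mass in a cylinder, then its part in that cylinder is short. Put $c_m:=6\cdot16^m$.

\begin{lemma}\label{l:cyl}
Let $E$ be $(\eps,j)$-thin, and let $F:=E\cap L^{-1}(B_r(y))$, where $y\in\R^m$ and $r>0$. If $\mu(F)\ge c_m\eps r^m$, then $\diam F\le2^{j+3}r$.
\end{lemma}

\begin{proof}
Suppose that $h:=\diam F>2^{j+3}r$, so that $s:=8r/h<2^{-j}$. Choose $x_1,x_2\in F$ with $|x_1-x_2|>h/2$. Every $x'\in F$ satisfies $h/4<|x'-x_i|\le h$ for some $i\in\{1,2\}$, and then
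\[
|Lx'-Lx_i|<2r=sh/4<s|x'-x_i| .
\]
So $x'\in X(x_i,L,s)\cap A_k(x_i)$ for some $k$ with $h/4<2^{-k}<2h$. There are at most three such $k$, and they satisfy $k\ge j$ because $2h\le2^{-j}$. Therefore $\mu(F)<6\eps(2hs)^m=c_m\eps r^m$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:atoms}]
By Proposition~\ref{p:vanish} and Fubini's theorem, almost every $L$ satisfies
\begin{equation}\label{e:goodL}
u^*(x,L)=0\quad\text{for $\mu$-a.e.\ $x$ with }\Theta^*(x,L)<\infty .
\end{equation}
Fix such an $L$ and write $\mu=\mu_y\otimes L\mu$. For a Borel set $E$, let $f_E$ be the density of the absolutely continuous part of $L(\mu\restr E)$, and let $f:=f_{\R^n}$. The measure $L(\mu\restr E)$ has density $y\mapsto\mu_y(E)$ with respect to $L\mu$, so
\begin{equation}\label{e:fE}
f_E(y)=f(y)\,\mu_y(E)\quad\text{for $\Leb^m$-a.e.\ }y .
\end{equation}

\emph{Step 1: If $E$ is $(\eps,j)$-thin, then $f_E\le c_m\eps/\alpha_m$ almost everywhere.}
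Suppose not. By differentiation there are $r_0>0$ and a Borel set $Y\subset\{f_E>0\}$ with $\Leb^m(Y)>0$ such that
\[
\mu(E\cap L^{-1}(B_r(y)))\ge c_m\eps r^m\qquad\text{for all }y\in Y,\ 0<r<r_0 .
\]
Passing to a subset, we may assume that $\diam Y<r_0$. Let $R:=E\cap L^{-1}(Y)$. Given $x,x'\in R$, apply Lemma~\ref{l:cyl} with $y=Lx$ and let $r$ decrease to $|Lx'-Lx|$. This gives
\[
|x'-x|\le2^{j+3}|Lx'-Lx| .
\]
Thus $R$ is a Lipschitz image of the bounded set $L(R)$. Since $\mu$ is concentrated on a purely $m$-unrectifiable set, $\mu\restr R$ is concentrated on an $\Hm$-null set. As $L$ is Lipschitz, $L(\mu\restr R)$ is singular. But $L(\mu\restr R)$ is the restriction of $L(\mu\restr E)$ to $Y$, and $f_E>0$ on $Y$. This is a contradiction.

\smallskip
\emph{Step 2: There are no atoms.}
Let $Z:=\{x:u^*(x,L)=0\}$. By differentiation and the finiteness of $\mu$, we have $\Theta^*(x,L)<\infty$ whenever $Lx$ lies outside a certain $\Leb^m$-null set. By \eqref{e:goodL}, the measure $L(\mu\restr Z^c)$ is concentrated on that null set, so $f_{Z^c}=0$ almost everywhere.

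Fix $\eps>0$. By the definition of $u^*$, the set $Z$ is a countable union of sets $E_i$, each of which is $(\eps,j)$-thin for some $j$. Every point of $\R^n$ lies in $Z^c$ or in some $E_i$. So \eqref{e:fE} and Step 1 give, for $\Leb^m$-a.e.\ $y$,
\[
f(y)\sup_{x}\mu_y(\{x\})\le f_{Z^c}(y)+\sup_if_{E_i}(y)\le c_m\eps/\alpha_m .
\]
Letting $\eps\to0$ along a sequence, we find that $\mu_y$ has no atoms for $\Leb^m$-a.e.\ $y$ with $f(y)>0$.
\end{proof}

The reverse implication in Theorem~\ref{t:main} needs only the area formula.

\begin{lemma}\label{l:converse}
If $L\mu\perp\Leb^m$ for all $L$ in a Borel set $\Gamma\subset\R^l$ of positive measure, then $\mu$ is concentrated on a purely $m$-unrectifiable Borel set.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be a countable dense subset of $\Gamma$. For each $L\in\Gamma_0$ choose an $\Leb^m$-null Borel set $N_L$ on which $L\mu$ is concentrated. Then $\mu$ is concentrated on $E:=\bigcap_{L\in\Gamma_0}L^{-1}(N_L)$.

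Let $g$ be a Lipschitz map from a subset of $\R^m$ to $\R^n$. Extend it to a Lipschitz map on $\R^m$ and put $A:=g^{-1}(E)$. For $L\in\Gamma_0$ the set $L(g(A))\subset N_L$ is null. By the area formula, for a.e.\ $a\in A$ the polynomial $L\mapsto\det(L\,Dg(a))$ vanishes on $\Gamma_0$. It then vanishes on $\Gamma$, and hence identically. Taking $L=Dg(a)^{\mathsf T}$ shows that $Dg(a)$ has rank less than $m$. By the area formula again, $E\cap g(\R^m)=g(A)$ is $\Hm$-null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (i). For a.e.\ $V\in\Sigma$ and $(\pi_V\mu)^a$-a.e.\ $y$, the probability measure $\mu_{V,y}$ is purely atomic by \eqref{e:atomic} and has no atoms by Theorem~\ref{t:atoms}. This forces $(\pi_V\mu)^a=0$, and Theorem~\ref{t:inj} then gives the injectivity in (ii).

Conversely, assume (ii). By Subsection~\ref{ss:matrices}, $L\mu$ is singular for all $L$ in a Borel set of positive measure, and Lemma~\ref{l:converse} gives (i).
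\end{proof}

\appendix
\section{Transversal Families of Maps}\label{a:trans}

Let $(M,d)$ be a separable locally compact metric space. Let $l\ge m$ now be arbitrary, and let $\Lambda\subset\R^l$ be open. Consider Lipschitz maps $\Pi_\lambda\colon M\to\R^m$, $\lambda\in\Lambda$, such that $\Pi_\lambda(x)$ is continuous in $(x,\lambda)$ and of class $C^2$ in $\lambda$. For $x\ne x'$ put
\[
T_{xx'}(\lambda):=\frac{\Pi_\lambda(x')-\Pi_\lambda(x)}{d(x,x')} .
\]
We assume that there are $c_1,c_2>0$ such that every $T=T_{xx'}$ satisfies, at every point of $\Lambda$,
\begin{equation}\label{e:trans}
\|DT\|,\ \|D^2T\|\le c_2,\qquad\text{and}\qquad|T|\le c_1\ \Longrightarrow\ \det(DT\,DT^{\mathsf T})^{1/2}\ge c_1 .
\end{equation}
These conditions are part of the definition of a transversal family in \cite[Definition 2.2]{tas2}, which goes back to Peres and Schlag \cite{ps}.

\begin{theorem}\label{t:metric}
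Theorem~\ref{t:main} holds with $\R^n$, $\pi_V$ and $(\Gr(n,m),\gamma_{n,m})$ replaced by $M$, $\Pi_\lambda$ and $(\Lambda,\Leb^l)$.
\end{theorem}

The next lemma takes the place of \eqref{e:gauss} and of the volume comparison in Lemma~\ref{l:sub}.

\begin{lemma}\label{l:trans}
For every $\lambda_0\in\Lambda$ there are a ball $U\subset\Lambda$ centred at $\lambda_0$ and a constant $\kappa\ge1$ such that every $T=T_{xx'}$ has the following properties.
\begin{enumerate}
\item[(a)] $\Leb^l(U\cap\{|T|<s\})\le\kappa s^m$ for all $s>0$.
\item[(b)] Suppose that $|T(\lambda)|<s\le1/\kappa$ and $\B_{\kappa s}(\lambda)\subset U$. If countably many balls $\B_{s_i}(\lambda_i)$ with $\lambda_i\in U$ cover $\B_{\kappa s}(\lambda)$, then
\[
s^{l-m}\le\sum_{i\,:\,|T(\lambda_i)|<\kappa s_i}s_i^{l-m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We take $U$ small and then $\kappa$ large, independently of $x$ and $x'$. If $|T(\lambda_0)|>c_1$, then $|T|>c_1/2$ on $U$, and both claims are trivial.

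Otherwise, let $Q$ be the orthogonal projection onto $\ker DT(\lambda_0)\simeq\R^{l-m}$, and let $\Phi:=(T,Q)$. By \eqref{e:trans} there is $c=c(c_1,c_2,m)>0$ such that $|D\Phi(\lambda_0)v|\ge2c|v|$ for all $v$. Since $U$ is small, $\|D\Phi-D\Phi(\lambda_0)\|\le c$ on $U$. As in the proof of the inverse function theorem, it follows that
\[
|\Phi(\lambda)-\Phi(\lambda')|\ge c|\lambda-\lambda'|\ \text{ on }U,\qquad
\Phi(\B_t(\lambda))\supset\B_{ct}(\Phi(\lambda))\ \text{ if }\B_t(\lambda)\subset U .
\]
The first property gives (a), because $\Phi$ maps $U\cap\{|T|<s\}$ into $B_s(0)\times Q(U)$.

For (b), let $\kappa\ge\max\{2/c,c_2\}$, and let $\Delta\subset\R^{l-m}$ be the ball of radius $s$ around $Q\lambda$. By the second property, $\Phi(\B_{\kappa s}(\lambda))\supset\{0\}\times\Delta$. So $\Delta$ is covered by the images under $Q$ of those balls $\B_{s_i}(\lambda_i)$ that contain a zero of $T$ in $U$. These balls satisfy $|T(\lambda_i)|<\kappa s_i$, and comparing volumes proves (b).
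\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:metric}]
\emph{Step 1: (i) implies (ii).}
Countably many of the balls $U$ cover $\Lambda$, so we may work in one of them. In the definitions and proofs above, read $\Pi_\lambda$ for $L$, $d(x,x')$ for $|x'-x|$, and $\Leb^l\restr U$ for $\gamma$. Lemma~\ref{l:trans}(a) gives \eqref{e:gauss} up to the factor $\kappa$, so the proof of Theorem~\ref{t:inj} applies. Integrating Lemma~\ref{l:trans}(b) over $x'\in A_k(x)$ gives
\[
s^l\,u_k(x,\lambda,s)\le\kappa^m\sum_is_i^l\,u_k(x,\lambda_i,\kappa s_i)
\]
for the coverings considered there.

In the proof of Proposition~\ref{p:vanish}, take $K\subset U$ and $s$ small. Cover $\B_{\kappa s}(\lambda)$ in place of $\B_{2s}(L)$, using radii $t\in(0,\kappa s)$, and for $P\in K$ choose $t$ with $u_k(P,6\kappa t)<\eps$. The same computation gives $u^*\le\kappa^m(12\kappa)^l\eps$ at density points of $K$, so the proposition holds. Lemma~\ref{l:cyl} and the proof of Theorem~\ref{t:atoms} are unchanged, since they need only that $M$ is separable, that $\mu$ can be disintegrated, and that $\Pi_\lambda$ is Lipschitz. We conclude as in the proof of Theorem~\ref{t:main}.

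\smallskip
\emph{Step 2: (ii) implies (i).}
Let $\Gamma\subset\Lambda$ be a Borel set of positive measure on which $\Pi_\lambda\mu$ is singular, and define $\Gamma_0$ and $E$ as in Lemma~\ref{l:converse}. Suppose that $E$ is not purely $m$-unrectifiable. By Kirchheim's theorem \cite[Lemma 4 and Theorem 7]{kir}, a Borel subset of a complete metric space that is not purely $m$-unrectifiable contains a bi-Lipschitz image of a compact set $A\subset\R^m$ of positive measure. As $M$ is open in its completion, we obtain such a bi-Lipschitz map $g\colon A\to E$.

Let $\Lambda_0\supset\Gamma_0$ be countable and dense in $\Lambda$, and extend each $\Pi_\lambda\circ g$, $\lambda\in\Lambda_0$, to a Lipschitz map on $\R^m$. By Rademacher's theorem and the area formula, there is a density point $a$ of $A$ at which each of these maps has a differential $J(\lambda)$, with $\det J(\lambda)=0$ for $\lambda\in\Gamma_0$. Given $v\in\mathbb S^{m-1}$, choose $a_i\in A\setminus\{a\}$ with $a_i\to a$ and $(a_i-a)/|a_i-a|\to v$. Then
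\[
\frac{\Pi_\lambda(g(a_i))-\Pi_\lambda(g(a))}{|a_i-a|}=b_i\,T_{g(a)g(a_i)}(\lambda),
\]
where the numbers $b_i$ are bounded away from $0$ and $\infty$. These functions of $\lambda$ converge to $J(\lambda)v$ on $\Lambda_0$, and by \eqref{e:trans} they converge in $C^1_{\mathrm{loc}}(\Lambda)$. Hence $J$ extends to a $C^1$ function on $\Lambda$. Passing to the limit in \eqref{e:trans} shows that $\lambda\mapsto J(\lambda)v$ is a submersion at each of its zeros.

It follows that $\{(\lambda,v)\in\Lambda\times\mathbb S^{m-1}:J(\lambda)v=0\}$ is a $C^1$ manifold of dimension $l-1$. Its projection $\{\det J=0\}$ is therefore $\Leb^l$-null. But this set is closed in $\Lambda$ and contains $\Gamma_0$, so it contains $\Gamma$, a contradiction.
\end{proof}

\end{document}
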